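\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}

\def\C{\mathbb C}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\d{\mathrm d}
\def\H{\mathcal H}
\def\K{\mathcal K}
\def\NN{\mathcal N}
\def\O{\mathcal O}
\def\P{\mathcal P}
\def\V{\mathcal V}
\def\cc{\mathfrak c}
\def\ee{\mathfrak e}
\def\mm{\mathfrak m}
\def\rr{\mathfrak r}
\def\ltwo{\mathsf L^2}
\def\linf{\mathsf L^\infty}
\def\e{\mathop{\mathrm{e}}\nolimits}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Levinson's theorem and embedded eigenvalues\\
at high energy in quantum waveguides}
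\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Levinson's theorem for straight quantum waveguides of arbitrary dimension
and cross-section, in the presence of infinitely many thresholds and embedded
eigenvalues. For planar waveguides, we then show that any prescribed set of the
high-energy states of the transversally averaged Hamiltonian can be turned into
embedded eigenvalues by an arbitrarily small smooth perturbation. In particular, a Weyl
law for embedded eigenvalues requires neither a symmetry nor a separation of variables.
\end{abstract}

\section{Introduction}\label{Intro}

Levinson's theorem relates the number of bound states of a quantum system to the
variation of the phase of its scattering matrix. Its proof requires information at the
thresholds and information at infinite energy. For a Hamiltonian $H=H_0+V$ in a
straight waveguide $\Omega=\Sigma\times\R\subset\R^d$, the first part was supplied by
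S.~Richard and R.~Tiedra de Aldecoa \cite{RT}, who extended the resolvent expansions of
\cite{JN01} to embedded thresholds. They showed that the eigenvalues of $H$ can
accumulate only at $+\infty$, and they proposed the derivation of a Levinson's theorem
as a further problem. The remaining difficulty lies at infinity. There are infinitely
many thresholds, the scattering matrix $S(\lambda)$ need not tend to the identity, and
there may be infinitely many eigenvalues. So each term of the expected formula can
diverge. Levinson's theorems with embedded thresholds have since been obtained for
discrete models with finitely many channels \cite{APRR,NPR}, where this difficulty does
not arise.

In this paper we establish such a theorem for waveguides, and we determine for planar
waveguides how the eigenvalues can accumulate at $+\infty$. Section \ref{SecDet}
contains two abstract lemmas on determinants, which are applied in Section
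\ref{SecWave} to the quantity
\begin{equation}\label{defL}
L(\lambda):=N(\lambda)
+\frac1{2\pi i}\int_{\lambda_1}^\lambda\Tr\big(S(\mu)^*S'(\mu)\big)\,\d\mu
+\frac12\sum_{\mu\in\tau,\,\mu<\lambda}\big(\rr(\mu)-\mm(\mu)\big).
\end{equation}
Here $N(\lambda)$ is the number of eigenvalues below $\lambda$, $\tau$ is the set of
thresholds, $\lambda_1=\min\tau$, $\mm(\mu)$ is the multiplicity of the threshold
$\mu$, and $\rr(\mu)$ is the number of resonances at $\mu$. For every bounded $V$ with
bounded support, Theorem \ref{ThmLev} gives $L(\lambda)$ as an explicit sum, with a
remainder that is uniform in $\Sigma$ and $d$. In dimension $2$, it yields the identity
$$
\lim L(\lambda)=-\frac1{4\pi}\int_\Omega V,
$$
the limit being taken as $\lambda\to\infty$ and $\dist(\lambda,\tau)\to\infty$. In any
dimension, it gives the leading term of $L(\lambda)$, of order $\lambda^{(d-2)/2}$, in
the mean (see Corollary \ref{CorLev}). The closest earlier results concern manifolds
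with cylindrical ends. A trace formula containing smoothed versions of the three terms
of \eqref{defL} is proved in \cite{Chr95}, and Weyl laws for the sum of the first two
terms are proved in \cite{CZ95,Par95}. The remainder $\O(\lambda^{(d-1)/2})$ in these
laws is as large as the number of open channels, so it does not resolve the
cancellation studied here.

Levinson's theorem does not say how large $N(\lambda)$ is. This is the subject of
Section \ref{SecEmb}, where $\Sigma=(0,\pi)$. Let $e_1,\dots,e_p$ be the negative
eigenvalues of the one-dimensional Schr\"odinger operator whose potential is the
transverse average of $V$. If $V$ equals its average, all the numbers $n^2+e_i$ are
eigenvalues of $H$, and $N(\lambda)\sim p\sqrt\lambda$. For general $V$ one expects only
resonances near these numbers, as was proved on the cylinder $\mathbb S^1\times\R$ by
T.~Christiansen \cite{Chr20}. Indeed, an eigenvalue near $n^2+e_i$ must satisfy $2(n-1)$
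real conditions. The usual sources of embedded eigenvalues are symmetry and separation
of variables \cite{CZ95,DP98,ELV94}. A single eigenvalue can also be maintained by
tuning finitely many parameters \cite{AHM11,Naz12}. By analogy with the conjecture of
Phillips and Sarnak on cusp forms \cite{PS85}, one might thus expect a Weyl law for
embedded eigenvalues to force some symmetry.

Theorem \ref{ThmEmb} shows that this is false. Given any smooth $V$ supported inside the
strip and any set of pairs $(n,i)$, we construct an arbitrarily small smooth
perturbation such that, for $n$ large, there is an eigenvalue near $n^2+e_i$ exactly for
the chosen pairs. For a generic average there are no other large eigenvalues, so this
lists all possibilities. In particular, the upper bound
$N(\lambda)\le p\sqrt\lambda+\O(1)$ is then attained arbitrarily close to $V$ (see
Corollary \ref{CorEmb}). We borrow the comparison with the averaged operator from
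\cite{Chr20}, and the idea of cancelling radiation amplitudes by a fixed point argument
from \cite{Naz12}. The new point is that the conditions for all energies can be met at
once. The transition from the mode $n$ to the mode $m$ involves the transverse Fourier
coefficients of $V$ of orders $n-m$ and $n+m$, at the longitudinal frequency
$\sqrt{n^2-m^2}$. For fixed $n+m$ these frequencies are uniformly separated, and the
coefficient of order $n+m$ can therefore be used to cancel all the corresponding
amplitudes.

We finally mention the limits of these results. For $d\ge3$ the remainder in Theorem
\ref{ThmLev} does not tend to $0$ in general, and the construction of Section
\ref{SecEmb} is restricted to $d=2$. Also, we do not address the $K$-theoretic form of
Levinson's theorem considered in \cite{APRR,NPR}.

\section{Perturbation determinants}\label{SecDet}

We prove here one result on the zeros of a determinant and one on its argument. The
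symbol $\K$ denotes a separable Hilbert space, with scalar product linear in the second
argument. The trace norm and the Hilbert-Schmidt norm are written $\|\cdot\|_1$ and
$\|\cdot\|_{\rm HS}$.

\subsection{Order of a zero}

The following lemma plays the role of the iterative inversion procedure of
\cite{JN01,RT}.

\begin{Lemma}\label{LemOrder}
Let $\kappa\mapsto T(\kappa)-1$ be holomorphic near $0$ with values in the trace class of
$\K$, and write $T(\kappa)=T_0+\kappa T_1+\kappa^2T_2+\O(\kappa^3)$. Set
$\NN:=\ker(T_0)$ and $\NN_0:=\NN\cap\ker(T_1)$. Assume that $\im(T_0)\le0$, that
$T_1\ge0$, and that $\langle\psi,T_2\psi\rangle>0$ for $\psi\in\NN_0\setminus\{0\}$.
Then $\det T(\kappa)$ vanishes at $0$ exactly to the order $\dim\NN+\dim\NN_0$.
\end{Lemma}

\begin{proof}
If $T_0\psi=0$, then $\langle\psi,\im(T_0)\psi\rangle=0$. Since $\im(T_0)$ has a sign, it
follows that $\im(T_0)\psi=0$ and $T_0^*\psi=0$. Thus $\NN$ reduces $T_0$, and by the
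Fredholm alternative $T_0$ has a bounded inverse $X$ in $\NN^\perp$. We extend $X$ by $0$
on $\NN$. Up to a holomorphic factor which is non-zero at $0$, $\det T(\kappa)$ is the
determinant of the Schur complement of $T(\kappa)$ in $\NN$. This complement is the
compression to $\NN$ of
$$
\kappa T_1+\kappa^2(T_2-T_1XT_1)+\O(\kappa^3).
$$
Write $\NN=\NN_1\oplus\NN_0$. The operator $T_1$ vanishes on $\NN_0$ and its form is
positive definite on $\NN_1$, so the complement has the block form
$$
\begin{pmatrix}\kappa T_1+\O(\kappa^2)&\O(\kappa^2)\\
\O(\kappa^2)&\kappa^2T_2+\O(\kappa^3)\end{pmatrix}.
$$
After division of the first row by $\kappa$ and of the second row by $\kappa^2$, this
matrix converges to an invertible block triangular matrix. The order is therefore
$\dim\NN_1+2\dim\NN_0$.
\end{proof}

\subsection{Size of the argument}

The next estimate combines the Born expansion with Krein's bound for perturbations of
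finite rank \cite[Chap.~8]{Yaf92}.

\begin{Lemma}\label{LemArg}
Let $(0,\infty)\ni y\mapsto R(y)$ be continuous in trace norm, with
$\im\langle\psi,R(y)\psi\rangle>0$ for $\psi\ne0$ and $\|R(y)\|_1\to0$ as $y\to\infty$.
Let $W$ be bounded and self-adjoint. Then $\det\big(1+WR(y)\big)$ has a continuous
argument $\theta_W(y)$ tending to $0$ as $y\to\infty$. If $Q$ is an orthogonal projection
of finite rank and $\widetilde R(y):=(1-Q)R(y)(1-Q)$ satisfies
$\|W\|\,\|\widetilde R(y)\|\le\frac12$ for all $y$, then
$$
\big|\theta_W(y)-\Tr\big(W\im\widetilde R(y)\big)\big|
\le2\pi\rank(Q)+\|W\|^2\,\|\widetilde R(y)\|_{\rm HS}^2.
$$
\end{Lemma}

\begin{proof}
If $(1+WR)\psi=0$, then $\langle R\psi,\psi\rangle=-\langle R\psi,WR\psi\rangle$ is real,
and $\psi=0$. So the determinant does not vanish, and $\theta_W$ exists. The operator
$R_W:=R(1+WR)^{-1}$ satisfies
$$
\im(R_W)=(1+R^*W)^{-1}\im(R)\,(1+WR)^{-1}.
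$$
Adding $\alpha|\psi\rangle\langle\psi|\ne0$ to $W$, with $\alpha\in\R$, multiplies the
determinant by $1+\alpha\langle\psi,R_W\psi\rangle$. This factor is never real and tends
to $1$, so $\theta_W$ changes by at most $\pi$. Hence, replacing $W$ by $(1-Q)W(1-Q)$
changes $\theta_W$ by at most $2\pi\rank(Q)$. The new determinant is $\det(1+B)$ with
$B:=W\widetilde R$ and $\|B\|\le\frac12$. The power series of the logarithm gives
$|\log\det(1+B)-\Tr(B)|\le\|B\|_{\rm HS}^2$, and the claim follows by taking imaginary
parts.
\end{proof}

\section{Quantum waveguides}\label{SecWave}

We use the model of \cite[Sec.~3]{RT}. Let $\Sigma\subset\R^{d-1}$, $d\ge2$, be bounded,
open and connected. Let $0<\lambda_1\le\lambda_2\le\cdots$ be its Dirichlet eigenvalues,
$\{f_n\}$ a corresponding real orthonormal basis, and $\P_n$ the projection on $f_n$. We
denote by $\tau$ the set of distinct values of the $\lambda_n$. The operator $H_0$ is the
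Dirichlet Laplacian in $\H:=\ltwo(\Omega)$, where $\Omega:=\Sigma\times\R$ has
coordinates $(\omega,x)$. We set $H:=H_0+V$, with $V\in\linf(\Omega;\R)$ vanishing for
$|x|\ge a$. Functions on $\Omega$ are expanded as $\psi=\sum_n\psi_n(x)f_n(\omega)$.

For $\im(\zeta)\ge0$ and $\zeta\ne0$, let $G(\zeta)$ be the operator in $\ltwo(-a,a)$
with kernel
$$
\frac i{2\sqrt\zeta}\,\e^{i\sqrt\zeta\,|x-x'|},
\qquad\re\sqrt\zeta\ge0,\quad\im\sqrt\zeta\ge0.
$$
It maps into $H^2(-a,a)$ and is continuous in trace norm. Moreover,
$\|G(\zeta)\|_1\to0$ as $\dist\big(\zeta,[0,\infty)\big)\to\infty$, and
\begin{equation}\label{HS}
\|G(\zeta)\|_{\rm HS}\le a\,|\zeta|^{-1/2}.
\end{equation}
The compression of $(H_0-z)^{-1}$ to $\ltwo\big(\Sigma\times(-a,a)\big)$ is
$\mathsf R(z):=\sum_n\P_n\otimes G(z-\lambda_n)$, and we keep this notation for its
boundary values from above. For $\mu>\lambda_1$ outside $\tau\cup\sigma_{\rm p}(H)$, the
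scattering matrix is a unitary matrix depending smoothly on $\mu$. The stationary formula
of \cite[Sec.~3.3]{RT} can be written as
\begin{equation}\label{Smatrix}
S(\mu)=1-2\pi i\,\Gamma(\mu)\big(1+V\mathsf R(\mu)\big)^{-1}V\,\Gamma(\mu)^*,
\qquad2\pi i\,\Gamma(\mu)^*\Gamma(\mu)=\mathsf R(\mu)-\mathsf R(\mu)^*.
\end{equation}
Here $\Gamma(\mu)\psi$ has the components
$(4\pi k_n)^{-1/2}\int_{-a}^a\e^{\mp ik_nx}\psi_n(x)\,\d x$, with $\lambda_n<\mu$ and
$k_n=\sqrt{\mu-\lambda_n}$.

For $\mu\in\R$, let $\mathcal R(\mu)$ be the space of solutions of $(H_0+V-\mu)\psi=0$
such that $\psi_n$ is bounded if $\lambda_n=\mu$ and such that
$\sum_{\lambda_n\ne\mu}\psi_nf_n$ belongs to the domain of $H_0$. We set
$$
\mm(\mu):=\#\{n\mid\lambda_n=\mu\},\quad
\ee(\mu):=\dim\ker(H-\mu),\quad
\rr(\mu):=\dim\mathcal R(\mu)-\ee(\mu).
$$
Thus $\mm(\mu)=\rr(\mu)=0$ if $\mu\notin\tau$. We also set
$N(\lambda):=\sum_{\mu<\lambda}\ee(\mu)$ and
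$$
w(\lambda):=\frac1{2\pi i}\int_{\lambda_1}^\lambda\Tr\big(S(\mu)^*S'(\mu)\big)\,\d\mu,
$$
with $w(\lambda):=0$ for $\lambda\le\lambda_1$. This completes the definition
\eqref{defL} of $L(\lambda)$. Lemma \ref{LemD} below implies that all these quantities
are finite.

\subsection{A counting formula}

We fix $\lambda\notin\tau\cup\sigma_{\rm p}(H)$ with
$\lambda\ge\max\{1,2\|V\|_\infty\}$. In order to work with trace-class operators in any
dimension, we first eliminate the high channels by the Feshbach method. Set
$\Pi:=\sum_{\lambda_n\le2\lambda}\P_n\otimes1$ and $\Pi^\perp:=1-\Pi$. The operator
$H^\perp:=\Pi^\perp H\Pi^\perp$ in $\Pi^\perp\H$ is bounded from below by $3\lambda/2$.
In $\K:=\Pi\,\ltwo\big(\Sigma\times(-a,a)\big)$, we define
$$
W(z):=\Pi V\Pi-\Pi V\Pi^\perp(H^\perp-z)^{-1}\Pi^\perp V\Pi
\quad\hbox{and}\quad R(z):=\Pi\,\mathsf R(z).
$$
The function $W$ is holomorphic for $\re(z)<3\lambda/2$, and
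\begin{equation}\label{boundW}
\|W(z)-\Pi V\Pi\|\le2\|V\|_\infty^2/\lambda\le\|V\|_\infty
\quad\hbox{if }\re(z)\le\lambda.
\end{equation}
Also, $\im W(z)\le0$ if $\im(z)\ge0$, while $W(\mu)$ is self-adjoint and $W'(\mu)\le0$
for real $\mu$. We set $D(z):=\det\big(1+W(z)R(z)\big)$.

\begin{Lemma}\label{LemD}
Let $\mu\le\lambda$.
\begin{enumerate}
\item[(a)] The function $\kappa\mapsto D(\mu-\kappa^2)$, defined for small $\kappa\ne0$
with $\re(\kappa)\ge0\ge\im(\kappa)$, extends meromorphically to a neighbourhood of $0$.
Its order at $0$ is $2\ee(\mu)+\rr(\mu)-\mm(\mu)$.
\item[(b)] If $\mu>\lambda_1$ and $\mu\notin\tau\cup\sigma_{\rm p}(H)$, then
$\det S(\mu)=\overline{D(\mu)}/D(\mu)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Set $z=\mu-\kappa^2$ and $k_n=\sqrt{z-\lambda_n}$. Then $k_n=i\kappa$ if
$\lambda_n=\mu$, and the other $k_n$ extend as holomorphic functions of $\kappa^2$. Let
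$\mathcal X:=\bigoplus_{\lambda_n\le2\lambda}H^1(-a,a)$. The inclusion
$\iota:\mathcal X\to\K$ is Hilbert-Schmidt. Define $T^{\rm free}(\kappa)$ in $\mathcal X$
by the quadratic form
$$
\sum_{\lambda_n\le2\lambda}\Big\{\int_{-a}^a\big(|\psi_n'|^2+(\lambda_n-z)|\psi_n|^2\big)
-ik_n\big(|\psi_n(a)|^2+|\psi_n(-a)|^2\big)\Big\},
$$
and set $T(\kappa):=T^{\rm free}(\kappa)+\iota^*W(z)\iota$. Both operators differ from
$1$ by holomorphic trace-class families. The boundary terms encode the outgoing conditions
$\psi_n'(\pm a)=\pm ik_n\psi_n(\pm a)$. Hence
$\iota\,T^{\rm free}(\kappa)^{-1}\iota^*=R(z)$, and
$$
D(\mu-\kappa^2)=\det T(\kappa)/\det T^{\rm free}(\kappa).
$$

We now check the assumptions of Lemma \ref{LemOrder} for $T$. Put
$b_n(\psi):=|\psi_n(a)|^2+|\psi_n(-a)|^2$. The forms of $\im(T_0)$ and $T_1$ are
$$
-\sum_{\lambda_n<\mu}\sqrt{\mu-\lambda_n}\;b_n(\psi)\le0
\quad\hbox{and}\quad\sum_{\lambda_n=\mu}b_n(\psi)\ge0.
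$$
In particular, $b_n(\psi)=0$ if $\psi\in\NN$ and $\lambda_n<\mu$. So, for
$\psi\in\NN\setminus\{0\}$,
$$
\langle\psi,T_2\psi\rangle_{\mathcal X}
=\|\psi\|_\K^2-\langle\psi,W'(\mu)\psi\rangle_\K
+\sum_{\mu<\lambda_n\le2\lambda}\frac{b_n(\psi)}{2\sqrt{\lambda_n-\mu}}>0.
$$
Given $\psi\in\NN$, extend $\psi_n$ by $\psi_n(\pm a)\e^{ik_n(|x|-a)}$ for $\pm x>a$, with
$k_n$ taken at $\kappa=0$, and add the function $-(H^\perp-\mu)^{-1}\Pi^\perp V\psi$.
This gives an element of $\mathcal R(\mu)$. Conversely, for $|x|>a$ the components of an
element of $\mathcal R(\mu)$ are zero if $\lambda_n<\mu$, constant if $\lambda_n=\mu$, and
decaying exponentials if $\lambda_n>\mu$. Its part in $\Pi^\perp\H$ is determined by the
preceding formula. We thus have a bijection from $\NN$ to $\mathcal R(\mu)$, which maps
$\NN_0$ onto $\ker(H-\mu)$. By Lemma \ref{LemOrder}, $\det T$ has order
$2\ee(\mu)+\rr(\mu)$. The case $V=0$ shows that $\det T^{\rm free}$ has order $\mm(\mu)$.

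(b) We omit the argument $\mu$. Take $\psi\in\K$, and set $g:=(1+V\mathsf R)^{-1}V\psi$
and $\phi:=\psi-\mathsf Rg$, so that $g=V\phi$. The function $\Pi^\perp\phi$ is the
restriction to $|x|<a$ of $\phi^\perp:=-(\Pi^\perp H_0-\mu)^{-1}\Pi^\perp V\phi$, which
satisfies $(H^\perp-\mu)\phi^\perp=-\Pi^\perp V\Pi\phi$. Hence
$\Pi g=W\Pi\phi=W(\psi-R\,\Pi g)$, that is, $\Pi g=(1+WR)^{-1}W\psi$. Since
$\Gamma=\Gamma\Pi$, we infer from \eqref{Smatrix} that
$$
\det S=\det\big(1-(1+WR)^{-1}W(R-R^*)\big)
=\frac{\det(1+WR^*)}{\det(1+WR)}=\frac{\overline D}D\,.\qedhere
$$
\end{proof}

\begin{Proposition}\label{PropCount}
Let $\theta(y)$ be the continuous argument of $\det\big(1+W(\lambda)R(\lambda+iy)\big)$
which tends to $0$ as $y\to\infty$. Then $L(\lambda)=-\frac1\pi\lim_{y\searrow0}\theta(y)$.
\end{Proposition}

\begin{proof}
Consider the convex sets
$$
Z:=\{z\mid\re(z)\le\lambda,~\im(z)\ge0\}\quad\hbox{and}\quad
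Z':=\{z\in Z\mid\im(z)>0\}\cup\big(-\infty,-2\|V\|_\infty\big].
$$
For $(\zeta,z)\in Z\times Z'$, the operator $\Pi H_0+W(\zeta)-z$ in $\Pi\H$ has either a
strictly negative imaginary part or a strictly positive real part. Therefore
$\det\big(1+W(\zeta)R(z)\big)\ne0$, and this determinant has a continuous argument
$\Theta(\zeta,z)$ tending to $0$ as $|z|\to\infty$. The determinant extends continuously
to $(\lambda,\lambda)$, with the value $D(\lambda)\ne0$. So $\Theta$ has a limit at that
point, equal to $\lim_{y\searrow0}\theta(y)$.

We compute this limit on the diagonal $\zeta=z$. We follow the real axis from $-\infty$
to $\lambda$, and pass above the points of $\tau\cup\sigma_{\rm p}(H)$ along small
half-circles. By Lemma \ref{LemD}(a), there are finitely many such points. On the
half-circle at $\mu$, the argument of $\kappa=\sqrt{\mu-z}$ goes from $0$ to $-\pi/2$.
Thus, as the radius tends to $0$, this half-circle contributes
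$-\frac\pi2\big(2\ee(\mu)+\rr(\mu)-\mm(\mu)\big)$. The intervals below $\lambda_1$
contribute nothing, since $D$ is real there. By Lemma \ref{LemD}(b), the other intervals
contribute $-\pi w(\lambda)$ in the limit. The integral converges because Lemma
\ref{LemD}(a) gives $(\arg D)'(\mu')\in\O(|\mu'-\mu|^{-1/2})$ near each excluded point
$\mu$. The sum of these contributions is $-\pi L(\lambda)$.
\end{proof}

\subsection{Levinson's theorem}

We can now prove our first main result. For its statement, we set
$$
\gamma_n:=\int_\Omega V(\omega,x)f_n(\omega)^2\,\d\omega\,\d x
\quad\hbox{and}\quad
\rho(\lambda):=\sum_{\lambda_n\le2\lambda}\frac1{1+|\lambda-\lambda_n|}\,.
$$

\begin{Theorem}\label{ThmLev}
Let $V\in\linf(\Omega;\R)$ vanish for $|x|\ge a$. There is a constant $C$, depending only
on $a$ and $\|V\|_\infty$, such that
$$
\bigg|L(\lambda)+\frac1{2\pi}\sum_{\lambda_n<\lambda-1}
\frac{\gamma_n}{\sqrt{\lambda-\lambda_n}}\bigg|\le C\rho(\lambda)
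$$
for all $\lambda\ge\max\{1,2\|V\|_\infty\}$ outside $\tau\cup\sigma_{\rm p}(H)$.
\end{Theorem}

\begin{proof}
Choose $K\ge1$ with $4a\|V\|_\infty K^{-1/2}\le1$. The operator
$G(\zeta)-\frac i{2\sqrt\zeta}|1\rangle\langle1|$ is continuous in Hilbert-Schmidt norm on
the compact set $\{|\zeta|\le K,~\im(\zeta)\ge0\}$. So there is an orthogonal projection
$Q_0$ of finite rank in $\ltwo(-a,a)$, whose range contains the constants, such that
\begin{equation}\label{Q0}
\|(1-Q_0)G(\zeta)(1-Q_0)\|_{\rm HS}\le aK^{-1/2}
\end{equation}
on this set. By \eqref{HS}, the same bound holds for $|\zeta|>K$.

Call a channel $n$ near if $\lambda_n\le2\lambda$ and $|\lambda-\lambda_n|\le K$. There are
at most $(1+K)\rho(\lambda)$ near channels. We apply Lemma \ref{LemArg} to $W(\lambda)$,
to $R(\lambda+iy)$ and to $Q:=\sum_{n\text{ near}}\P_n\otimes Q_0$. By \eqref{HS},
\eqref{boundW} and \eqref{Q0}, we have
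$$
\|W(\lambda)\|\,\|\widetilde R(y)\|\le\tfrac12,\qquad
\|\widetilde R(y)\|_{\rm HS}^2\le C\rho(\lambda),\qquad\rank(Q)\le C\rho(\lambda).
$$
Letting $y\searrow0$ and using Proposition \ref{PropCount}, we get
$$
\big|\pi L(\lambda)+\Tr\big(W(\lambda)\im\widetilde R(0)\big)\big|\le C\rho(\lambda).
$$

It remains to compute the trace. One has $\im G(\zeta)=0$ for $\zeta<0$. For $k>0$, the
operator $\im G(k^2)$ has kernel $\cos\big(k(x-x')\big)/(2k)$, so it is non-negative, of
rank at most $2$ and of trace $a/k$. Hence each near channel contributes $\O(1)$, by
\eqref{Q0}. By \eqref{boundW}, a channel with $k_n^2:=\lambda-\lambda_n>K$ contributes
$\gamma_n/(2k_n)+\O(\lambda^{-1}k_n^{-1})$, and $\lambda^{-1}k_n^{-1}\le k_n^{-2}$.
Finally, adding the terms $\gamma_n/(2k_n)$ with $1<k_n^2\le K$ costs $\O(1)$ for each near
channel. All these errors add up to $\O\big(\rho(\lambda)\big)$.
\end{proof}

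\begin{Corollary}\label{CorLev}
Let $V\in\linf(\Omega;\R)$ have bounded support.
\begin{enumerate}
\item[(a)] One has $L(\lambda)=o\big(\lambda^{(d-1)/2}\big)$ as $\lambda\to\infty$.
\item[(b)] With $c_d:=(4\pi)^{-d/2}/\Gamma(d/2)$, one has
$$
\lim_{\Lambda\to\infty}\frac1\Lambda\int_\Lambda^{2\Lambda}
\Big|\lambda^{(2-d)/2}L(\lambda)+c_d\int_\Omega V\Big|\,\d\lambda=0.
$$
\item[(c)] If $d=2$, then $L$ is bounded, and $L(\lambda)\to-\frac1{4\pi}\int_\Omega V$
as $\lambda\to\infty$ with $\dist(\lambda,\tau)\to\infty$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(a) Since $|\gamma_n|\le2a\|V\|_\infty$, Theorem \ref{ThmLev} gives
$$
|L(\lambda)|\le C\,\#\{n\mid|\lambda-\lambda_n|\le\sqrt\lambda\}
+C\lambda^{-1/4}\,\#\{n\mid\lambda_n\le2\lambda\}.
$$
The claim follows from Weyl's law, which holds for every bounded open set $\Sigma$.

(b) The mean of $\rho$ over $(\Lambda,2\Lambda)$ is $\O(\Lambda^{(d-3)/2}\ln\Lambda)$, and
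is thus negligible. The diagonal of the Dirichlet heat kernel of $\Sigma$, multiplied by
$(4\pi t)^{(d-1)/2}$, lies in $[0,1]$ and tends pointwise to $1$ as $t\to0$. We apply
Karamata's theorem to the positive and negative parts of $V$. It shows that the measures
$\nu_\Lambda:=\Lambda^{(1-d)/2}\sum_n\gamma_n\delta_{\lambda_n/\Lambda}$ have locally
bounded total variation and converge vaguely to the image of
$(2\pi)^{1-d}\big(\int_\Omega V\big)\,\d\eta$ under $\R^{d-1}\ni\eta\mapsto|\eta|^2$. At
$\lambda=\Lambda t$, the sum in Theorem \ref{ThmLev} equals
$\Lambda^{(d-2)/2}(j_\Lambda*\nu_\Lambda)(t)$, with
$j_\Lambda(t):=t^{-1/2}1_{t>1/\Lambda}$. Now $j_\Lambda$ converges in $\mathsf L^1(-2,2)$,
and its limit can be approximated in that space by continuous functions. So
$j_\Lambda*\nu_\Lambda$ converges in $\mathsf L^1(1,2)$ to
$$
(2\pi)^{1-d}\int_\Omega V\int_{|\eta|^2<t}\frac{\d\eta}{\sqrt{t-|\eta|^2}}
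=2\pi c_d\,t^{(d-2)/2}\int_\Omega V.
$$

(c) Here $\Sigma$ is an interval of some length $\ell$, and $\lambda_n=(\pi n/\ell)^2$. The
Riemann-Lebesgue lemma gives $\gamma_n\to\ell^{-1}\int_\Omega V$. Comparison with an
integral shows that $\rho(\lambda)$ and
$\sum_{\lambda_n<\lambda-1}(\lambda-\lambda_n)^{-1/2}$ are bounded, and that they tend to
$0$ and $\ell/2$ in the stated limit. Since each term of the second sum tends to $0$, the
claim follows.
\end{proof}

\section{Embedded eigenvalues in planar waveguides}\label{SecEmb}

From now on $\Sigma=(0,\pi)$, so that $\lambda_n=n^2$ and
$f_n(\omega)=\sqrt{2/\pi}\sin(n\omega)$. Let $\V$ be the set of real potentials with bounded
support whose even $2\pi$-periodic extension in $\omega$ is smooth. It contains
$C^\infty_{\rm c}(\Omega;\R)$. A real potential $U$ is expanded as
$U=\sum_{l\in\Z}U_l(x)\e^{il\omega}$, with $U_l=U_{-l}$ real. Then
\begin{equation}\label{matrix}
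(U\psi)_m=\sum_{m'\ge1}\big(U_{m-m'}-U_{m+m'}\big)\psi_{m'}.
\end{equation}

We fix $V\in\V$ vanishing for $|x|\ge a$, and we set $h:=-\partial_x^2+V_0$ in
$\ltwo(\R)$. Let $e_1<\dots<e_p$ be the negative eigenvalues of $h$, with real
eigenfunctions $\varphi_i$ and eigenprojections $\pi_i$. We assume that $p\ge1$, which is
the case for instance if $\int_\Omega V<0$. We fix $\delta>0$ such that
$2\delta<\dist\big(e_i,\sigma(h)\setminus\{e_i\}\big)$ for all $i$, and we set
$$
I_{ni}:=(n^2+e_i-\delta,\,n^2+e_i+\delta).
$$
Our second main result is the following.

\begin{Theorem}\label{ThmEmb}
There is a compact interval $J\subset(a,\infty)$, depending only on $V_0$ and $a$, with
the following property. For each set $\mathcal S\subset\N\times\{1,\dots,p\}$, each
$\nu\in\N$ and each $\varepsilon>0$, there exist $n_0\in\N$ and $Y\in\V$ supported in
$[0,\pi]\times J$, with $Y_0=0$ and $\|Y\|_{C^\nu}<\varepsilon$, such that for all
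$n\ge n_0$ and all $i$
$$
H_0+V+Y\hbox{ has an eigenvalue in }I_{ni}\iff(n,i)\in\mathcal S.
$$
This eigenvalue is then unique, simple, and equal to $n^2+e_i+\O(n^{-1/2})$.
\end{Theorem}

Note that $V+Y$ coincides with the given potential $V$ for $x\le a$. So $V+Y$ is neither
independent of $\omega$ nor invariant under $\omega\mapsto\pi-\omega$, unless $V$ already
is. The proof is given in Section \ref{SecProof}, after two preparatory lemmas.

\subsection{Radiation amplitudes}

We write $\widehat g(\xi):=\int\e^{-i\xi x}g(x)\,\d x$ and $k_{nm}:=\sqrt{n^2-m^2}$ for
$1\le m<n$. Observe that
\begin{equation}\label{ksize}
n\le n+m\le k_{nm}^2\le n^2.
\end{equation}
The following norms, in which one transverse derivative counts as two longitudinal
derivatives, avoid any loss of regularity in the construction:
$$
\|U\|_{(s)}:=\sup_{l,\xi}\,(1+|l|+\xi^2)^s\big|\widehat{U_l}(\xi)\big|,\qquad
\|\psi\|_{(s,n)}:=\sup_{m,\xi}\,(1+|m-n|+\xi^2)^s\big|\widehat{\psi_m}(\xi)\big|.
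$$
For $s\ge2$ one has
\begin{equation}\label{product}
\|U\psi\|_{(s,n)}\le C_s\|U\|_{(s)}\|\psi\|_{(s,n)},
\end{equation}
with $C_s$ independent of $n$. Indeed, set $\alpha:=1+|m\mp m'|+(\xi-\eta)^2$ and
$\beta:=1+|m'-n|+\eta^2$. Then $1+|m-n|+\xi^2\le2(\alpha+\beta)$ and
$(\alpha+\beta)^s(\alpha\beta)^{-s}\le2^s(\alpha^{-s}+\beta^{-s})$. The last expression is
summable in $m'$ and integrable in $\eta$, uniformly in $m,n,\xi$. So \eqref{product}
follows from \eqref{matrix}.

We also define the Born amplitudes
$$
A^0_{nmi}(U):=\big((U_{n-m}-U_{n+m})\varphi_i\big)^\wedge(k_{nm}),\qquad1\le m<n.
$$

\begin{Lemma}\label{LemAmp}
Fix $b\ge a$, $s\ge2$ and $M_0>0$. Consider the real potentials $U$ vanishing for $|x|>b$,
with $U_0=V_0$ and $\|U\|_{(s)}\le M_0$. There are constants $n_1$ and $C$ and, for
$n\ge n_1$, numbers $E_{ni}(U)\in\R$ and $A_{nmi}(U)\in\C$, $1\le m<n$, such that:
\begin{enumerate}
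\item[(a)] $H_0+U$ has an eigenvalue in $I_{ni}$ if and only if $A_{nmi}(U)=0$ for all
$m<n$. This eigenvalue is then simple and equal to $n^2+E_{ni}(U)$, and
$|E_{ni}(U)-e_i|\le Cn^{-1/2}$.
\item[(b)] $|A_{nmi}(U)-A^0_{nmi}(U)|\le Cn^{-1/2}k_{nm}^{-2s}$.
\item[(c)] $A_{nmi}(U)$ is continuous in $U$ for the norm $\|\cdot\|_{(s)}$, and its value
does not depend on the choice of $s$ and $M_0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Fix $i$, take $n$ large and take $E\in\C$ with $|E-e_i|\le\delta$. For $m\ne n$, we use
the following fundamental solutions of $-\partial_x^2+m^2-n^2-E$:
$$
K_m(x):=-\frac{\sin(k|x|)}{2k},\quad k=\sqrt{n^2-m^2+E},\qquad\hbox{if }m<n,
$$
$$
K_m(x):=\frac{\e^{-\kappa|x|}}{2\kappa},\quad\kappa=\sqrt{m^2-n^2-E},\qquad\hbox{if }m>n.
$$
They are holomorphic in $E$. Since $|k|,\re(\kappa)\ge c\sqrt n$ and $|\im(k)|\le C$, one has
\begin{equation}\label{L1}
\|K_m\|_{\mathsf L^1(-3b,3b)}\le Cn^{-1/2}.
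\end{equation}
For $g$ vanishing for $|x|>b$, define $\mathsf Kg$ by
$$
(\mathsf Kg)_m:=K_m*g_m\quad(m\ne n),\qquad(\mathsf Kg)_n:=(h-E)^{-1}(1-\pi_i)g_n.
$$
Let $P:=\P_n\otimes1$, $\widetilde U:=U-V_0P$ and $\mathsf M:=\widetilde U\mathsf K$. Choose
$\chi\in C_{\rm c}^\infty(-2b,2b)$ equal to $1$ on $[-b,b]$, so that
$\widetilde U=\widetilde U\chi$. By \eqref{product}, $\chi$ and $\widetilde U$ are bounded
for $\|\cdot\|_{(s,n)}$, uniformly in $n$. We claim that
\begin{align}
\|\chi\mathsf K(1-P)g\|_{(s,n)}&\le Cn^{-1/2}\|g\|_{(s,n)},\label{est1}\\
\|\chi\mathsf KPg\|_{(s,n)}&\le C\|Pg\|_{(s-1/2,n)},\label{est2}\\
\|P\widetilde UP\psi\|_{(s-1/2,n)}&\le Cn^{-1/2}\|\psi\|_{(s,n)}.\label{est3}
\end{align}

In \eqref{est1} we may restrict $K_m$ to $(-3b,3b)$. The convolution is then a Fourier
multiplier bounded by \eqref{L1}. For \eqref{est2}, note that
$\|g_n\|_{H^{2s-2}}\le C\|Pg\|_{(s-1/2,n)}$. Also, $(h-E)^{-1}(1-\pi_i)$ maps
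$H^{2s-2}(\R)$ to $H^{2s}(\R)$, and
$|\widehat{\chi y}(\xi)|\le C(1+\xi^2)^{-s}\|y\|_{H^{2s}}$ for $y\in H^{2s}(\R)$. For
\eqref{est3}, note that $P\widetilde UP=-U_{2n}P$ by \eqref{matrix}, and that
$|\widehat{U_{2n}}(\xi)|\le M_0\,n^{-1/2}(1+\xi^2)^{1/2-s}$.

(ii) Let $X_{s,n}$ be the Banach space of functions vanishing for $|x|>b$ with
$\|\cdot\|_{(s,n)}$ finite. It is contained in $\H$. In $X_{s,n}$, the estimates above give
$\|\mathsf M\|\le C$, $\|\mathsf M(1-P)\|\le Cn^{-1/2}$ and
$\|\mathsf MP\mathsf MP\|\le Cn^{-1/2}$. Since
$$
\mathsf M^2=\mathsf M(1-P)\mathsf M+\mathsf MP\mathsf M(1-P)+\mathsf MP\mathsf MP,
$$
we get $\|\mathsf M^2\|\le Cn^{-1/2}$. So $1+\mathsf M$ has a uniformly bounded inverse for
$n$ large. The same is true in $\ltwo\big(\Sigma\times(-b,b)\big)$, by \eqref{L1} and the
bounds $\|U\|_\infty\le C$ and $\|U_{2n}\|_\infty\le Cn^{-1/2}$. We set
$$
g^0:=\widetilde U(\varphi_if_n)\quad\hbox{and}\quad g(E):=(1+\mathsf M)^{-1}g^0.
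$$
Since $Pg^0=P\widetilde UP(\chi\varphi_if_n)$, the estimates \eqref{est1}--\eqref{est3} give
$\|\mathsf Mg^0\|_{(s,n)}\le Cn^{-1/2}$. Therefore
\begin{equation}\label{gclose}
\|g(E)-g^0\|_{(s,n)}\le Cn^{-1/2}.
\end{equation}

The function $F(E):=\langle\varphi_i,g(E)_n\rangle/\|\varphi_i\|^2$ is holomorphic and is
real for real $E$. By \eqref{est3} and \eqref{gclose}, it is bounded by $Cn^{-1/2}$. By
Rouch\'e's theorem, the equation
\begin{equation}\label{eqE}
E-e_i=F(E)
\end{equation}
has exactly one solution $E_{ni}$ in the disc $|E-e_i|\le\delta$. This solution is real, and
$|E_{ni}-e_i|\le Cn^{-1/2}$. With $g:=g(E_{ni})$, we define
$$
A_{nmi}(U):=\widehat{g_m}\Big(\sqrt{k_{nm}^2+E_{ni}}\,\Big).
$$
The operator $\mathsf M$ and the function $g^0$ depend continuously on $U$, uniformly in $E$.
Hence so do $g(E)$, $E_{ni}$ and $A_{nmi}$. Together with the uniqueness of $g(E)$ in
$\ltwo$, this proves (c).

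For (b), note that $A^0_{nmi}(U)=\widehat{g^0_m}(k_{nm})$, and that
$\big|\sqrt{k_{nm}^2+E_{ni}}-k_{nm}\big|\le Cn^{-1/2}$ by \eqref{ksize}. The derivative of
$\widehat{g_m^0}$ is bounded by $C(1+\xi^2)^{-s}$, since $xg^0=(x\chi)g^0$. So (b) follows
from \eqref{gclose}.

(iii) It remains to prove (a). Take $E=E_{ni}$ and set $\psi:=\varphi_if_n-\mathsf Kg$. Then
$\widetilde U\psi=g$, and $\psi\ne0$ because $\pi_i\psi_n=\varphi_i$. The equation
$(H_0+U-n^2-E)\psi=0$ holds in the channels $m\ne n$ by the definition of $K_m$. In the
channel $n$, its left-hand side is $(e_i-E)\varphi_i+\pi_ig_n$, which vanishes by
\eqref{eqE}. Suppose that all $A_{nmi}(U)$ vanish. Since $g_m$ is real, we then have
$\widehat{g_m}(\pm k)=0$, and so $K_m*g_m$ vanishes for $|x|>b$, for each $m<n$. For $m>n$,
we have $\|\psi_m\|\le\kappa^{-2}\|g_m\|$. Thus $\psi\in\H$, the equation shows that $\psi$
is in the domain of $H_0$, and $\psi$ is an eigenfunction.

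Conversely, let $\psi$ be an eigenfunction with eigenvalue $n^2+E\in I_{ni}$, and set
$g':=\widetilde U\psi$. For $m<n$, the function $\psi_m\in\ltwo(\R)$ solves
$(-\partial_x^2-k^2)\psi_m=-g'_m$. So it vanishes for $|x|>b$, and
$\widehat{g'_m}(\pm k)=0$. It follows that
\begin{equation}\label{offchannel}
\psi_m=-K_m*(U\psi)_m\quad\hbox{for all }m\ne n,
\end{equation}
the case $m>n$ being immediate. Writing $\pi_i\psi_n=\alpha\varphi_i$, we obtain
$\psi=\alpha\varphi_if_n-\mathsf Kg'$. Hence $(1+\mathsf M)g'=\alpha g^0$ and
$g'=\alpha g(E)$. In particular, $\alpha\ne0$ and the eigenvalue is simple. The projection on
$\varphi_i$ of the equation in the channel $n$ is \eqref{eqE}. So $E=E_{ni}$, and the
relations $\widehat{g'_m}(k)=0$ show that all $A_{nmi}(U)$ vanish.
\end{proof}

\subsection{Inversion of the Born approximation}

Given $n_0\ge2$, let $\cc_s$ be the space of complex sequences $c=(c_{nmi})$, indexed by
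$n\ge n_0$, $1\le m<n$ and $1\le i\le p$, such that
$$
|c|_s:=\sup_{n,m,i}k_{nm}^{2s}|c_{nmi}|<\infty.
$$
We regard it as a real Banach space. Given real functions
$\beta_1,\dots,\beta_p\in C^\infty_{\rm c}\big((a,\infty)\big)$, we set
$$
Y^c(\omega,x):=-4\sum_{n,m,i}\re\big(c_{nmi}\e^{ik_{nm}x}\big)\,\beta_i(x)
\cos\big((n+m)\omega\big).
$$
This potential has zero transverse average. We denote by $\mathsf Bc$ the sequence
$\big(A^0_{nmi}(Y^c)\big)$.

\begin{Lemma}\label{LemBorn}
The functions $\beta_i$ and the normalization of the $\varphi_i$ can be chosen so that the
following holds for all $s\ge2$, with constants independent of $n_0$.
\begin{enumerate}
\item[(a)] $\|Y^c\|_{(s)}\le C_s|c|_s$.
\item[(b)] $\mathsf B$ is invertible in $\cc_s$, with inverse
$\sum_{j\ge0}(1-\mathsf B)^j$ of norm at most $C_s$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) We start with the separation of the frequencies. If $n+m=l$, then $k_{nm}=\sqrt{jl}$,
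where $j=n-m$ has the parity of $l$ and $1\le j\le l-2$. For such $j$,
$$
\sqrt{(j+2)l}-\sqrt{jl}=\frac{2\sqrt l}{\sqrt{j+2}+\sqrt j}\ge1.
$$
Consequently, the points of $\Xi_l:=\{\pm k_{nm}\mid n+m=l\}$ are at mutual distances at
least $1$, and $\Xi_l\subset[-l+1,l-1]$.

For $l\ge1$, the function $\widehat{Y^c_l}(\xi)$ is bounded by
$$
C|c|_s\sum_{k\in\Xi_l}|k|^{-2s}(1+|\xi-k|)^{-2s-2}.
$$
By \eqref{ksize}, $1+l+\xi^2\le Ck^2(1+|\xi-k|)^2$ for $k\in\Xi_l$. This proves (a), for any
choice of the $\beta_i$.

(ii) Set $\Phi_{ii'}:=\widehat{\varphi_i\beta_{i'}}$ and $\vartheta:=1/(18p)$. We choose the
$\beta_i$ so that
\begin{equation}\label{profiles}
\Phi_{ii}(0)=1,\qquad|\Phi_{ii'}(0)|\le\vartheta~~(i\ne i'),\qquad
|\Phi_{ii'}(\eta)|\le\frac\vartheta{(1+|\eta|)^2}~~(|\eta|\ge1).
\end{equation}
Take a real $\zeta\in C_{\rm c}^\infty(-1,1)$ with integral $1$, and set
$\zeta_T(x):=\zeta(x/T)/T$. Fix $T$ so large that
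$|\widehat{\zeta_T}(\eta)|\le\vartheta(1+|\eta|)^{-2}$ for $|\eta|\ge1$. The numbers
$\alpha_i:=\sqrt{-e_i}$ are distinct. Given $t>0$, choose $x_0$ such that
$x_i:=x_0-t\alpha_i>a+T$ for all $i$. For $x>a$, the function $\varphi_i$ is a non-zero
multiple of $\e^{-\alpha_ix}$. So we can normalize it and define $\beta_i$ by
$$
\varphi_i(x)=\e^{-t\alpha_i^2/2+\alpha_i(x_0-x)}\quad(x>a),\qquad
\beta_i(x):=\zeta_T(x-x_i)/\varphi_i(x).
$$
A direct computation gives
$$
(\varphi_i\beta_{i'})(x_{i'}+y)
=\e^{-t(\alpha_i-\alpha_{i'})^2/2}\e^{-(\alpha_i-\alpha_{i'})y}\zeta_T(y).
$$
For $i=i'$ this is $\zeta_T(y)$. For $i\ne i'$ it tends to $0$ in $C_{\rm c}^\infty(\R)$ as
$t\to\infty$. Hence \eqref{profiles} holds for $t$ large, and we fix such a $t$.

(iii) Let $s\ge2$. Since the $\Phi_{ii'}$ are Schwartz functions, there is $q\ge1$ such that
$$
(1+|\eta|/q)^{2s}|\Phi_{ii'}(\eta)|\le2\vartheta(1+|\eta|)^{-2}\quad\hbox{for }|\eta|\ge1.
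$$
Indeed, as $q\to\infty$, the first factor tends uniformly to $1$ for $|\eta|\le\sqrt q$, and
the rapid decay of $\Phi_{ii'}$ takes care of $|\eta|>\sqrt q$. We equip $\cc_s$ with the
equivalent norm $\sup(q+k_{nm})^{2s}|c_{nmi}|$. One has
$$
\widehat{Y^c_l\varphi_i}(\xi)=-\sum_{n'+m'=l}\sum_{i'}
\Big(c_{n'm'i'}\Phi_{ii'}(\xi-k_{n'm'})
+\overline{c_{n'm'i'}}\,\Phi_{ii'}(\xi+k_{n'm'})\Big),
$$
and $(\mathsf Bc)_{nmi}$ is the value of this expression for $l=n-m$ minus its value for
$l=n+m$, both at $\xi=k_{nm}$. The terms with $l=n+m$ and $\Phi_{ii'}$ evaluated at $0$ give
$\sum_{i'}\Phi_{ii'}(0)c_{nmi'}$.

In all the other terms, $\Phi_{ii'}$ is evaluated at a point $\eta$ with $|\eta|\ge1$. For
$l=n+m$ this follows from the separation of $\Xi_l$. For $l=n-m$ it follows from
$\Xi_l\subset[-l+1,l-1]$ and $k_{nm}\ge l$. For each of the two values of $l$, these points
$\eta$ are at mutual distances at least $1$, so the sum of $(1+|\eta|)^{-2}$ over them is at
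most $2$. Finally, $(q+k_{nm})/(q+k_{n'm'})\le1+|\eta|/q$. Thus, in the new norm,
$$
\|1-\mathsf B\|\le p\,(\vartheta+2\cdot2\cdot2\vartheta)=\tfrac12,
$$
which proves (b).
\end{proof}

\subsection{Prescribing the point spectrum}\label{SecProof}

\begin{proof}[Proof of Theorem \ref{ThmEmb}]
Let $\beta_i$ be as in Lemma \ref{LemBorn}. Let $J\subset(a,\infty)$ be a compact interval
containing their supports, and set $b:=\max J$ and $s:=\nu+3$. Then
$\|Y\|_{C^\nu}\le C\|Y\|_{(s)}$. By Lemma \ref{LemBorn}(a), the potentials $V+Y^c$ with
$|c|_s\le1$ are bounded in $\|\cdot\|_{(s)}$, uniformly in $n_0$. We take $n_0$ so large that
Lemma \ref{LemAmp} applies to them for all $n\ge n_0$, both with the exponent $s$ and with
the exponent $2$.

Set $t_{nmi}:=0$ if $(n,i)\in\mathcal S$, and $t_{nmi}:=\e^{-n}$ otherwise. By Lemma
\ref{LemAmp}(a), it suffices to solve the equation $A(V+Y^c)=t$ with $Y^c$ small and smooth.
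Since $A^0$ is linear, this equation is equivalent to
\begin{equation}\label{fixed}
c=\Psi(c):=\mathsf B^{-1}\big(t-A^0(V)-\mathsf E(c)\big),\qquad
\mathsf E(c):=A(V+Y^c)-A^0(V+Y^c).
\end{equation}
By \eqref{ksize} and the smoothness of $V$, the sequences $t$ and $A^0(V)$ belong to every
$\cc_{s'}$, and their norms in $\cc_s$ are $\O(n_0^{-1})$. Lemma \ref{LemAmp}(b) gives
$|\mathsf E(c)|_s\le Cn_0^{-1/2}$ for $|c|_s\le1$. Hence, by Lemma \ref{LemBorn}(b),
$$
|\Psi(c)|_s\le Cn_0^{-1/2}\quad\hbox{for }|c|_s\le1,
$$
with $C$ independent of $n_0$. For $n_0$ large, $\Psi$ thus maps the unit ball of $\cc_s$ into
itself.

This ball is convex, and it is compact in $\cc_2$ because $s>2$ and only finitely many
$k_{nm}$ lie below any given bound. By Lemmas \ref{LemAmp}(c) and \ref{LemBorn}(a), each
coordinate of $\mathsf E(c)$ is continuous on the ball for the norm of $\cc_2$. Since
$\mathsf E$ is bounded in $\cc_s$, it is continuous with values in $\cc_2$, and so is $\Psi$.
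Schauder's theorem gives a solution $c$ of \eqref{fixed}. It satisfies
$\|Y^c\|_{C^\nu}\le Cn_0^{-1/2}<\varepsilon$ if $n_0$ is large enough.

It remains to show that $Y^c$ is smooth. Suppose that $c\in\cc_{s'}$ for some $s'\ge s$. Then
$\|V+Y^c\|_{(s')}<\infty$. Lemma \ref{LemAmp} with the exponent $s'$, together with
$k_{nm}\le n$, gives
$$
|\mathsf E(c)_{nmi}|\le Cn^{-1/2}k_{nm}^{-2s'}\le Ck_{nm}^{-2s'-1/2}
$$
for all but finitely many indices. So $\mathsf E(c)\in\cc_{s'+1/4}$. By \eqref{fixed} and
Lemma \ref{LemBorn}(b), it follows that $c\in\cc_{s'+1/4}$. By induction, $c$ belongs to all
the spaces $\cc_{s'}$, and $Y:=Y^c\in\V$.
\end{proof}

We conclude by showing that Theorem \ref{ThmEmb} describes all the large eigenvalues when $h$
has no resonance at zero, that is, when $hy=0$ has no non-zero bounded solution. This
condition involves only $V_0$, and so is not affected by the perturbation $Y$.

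\begin{Corollary}\label{CorEmb}
Let $V\in\V$ be as above, and assume that $h$ has no resonance at zero.
\begin{enumerate}
\item[(a)] For $n$ large, $\rr(n^2)=0$, and the eigenvalues of $H_0+V$ in $[n^2-n,n^2+n]$
lie in the intervals $I_{ni}$. Consequently,
$$
N(\lambda)\le p\sqrt\lambda+\O(1)\quad\hbox{and}\quad
N(\lambda)+w(\lambda)=\tfrac12\sqrt\lambda+\O(1).
$$
\item[(b)] For each $\gamma\in[0,p]$, there are potentials $Y\in\V$ supported in
$[0,\pi]\times J$, and arbitrarily small in the $C^\infty$ topology, such that $H_0+V+Y$
satisfies
$$
N(\lambda)=\gamma\sqrt\lambda+\O(1)\quad\hbox{and}\quad
w(\lambda)=\big(\tfrac12-\gamma\big)\sqrt\lambda+\O(1).
$$
\end{enumerate}
\end{Corollary}

\begin{proof}
(a) Let $\psi\in\mathcal R(n^2+E)$, with $|E|\le n$ and $|E-e_i|\ge\delta$ for all $i$. We
write $\|\cdot\|_a$ for $\ltwo$ norms over $|x|<a$. Since $|n^2+E-m^2|\ge n-1$ for $m\ne n$,
the relations \eqref{L1} and \eqref{offchannel} remain valid, with $U=V$ and $b=a$. So
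$\|(1-P)\psi\|_a\le Cn^{-1/2}\|\psi\|_a$. In the channel $n$, we have
$$
(h-E)\psi_n=V_{2n}\psi_n-\big(V(1-P)\psi\big)_n.
$$
The right-hand side is supported in $[-a,a]$ and has norm at most $Cn^{-1/2}\|\psi\|_a$.
Moreover, $\psi_n$ is a multiple of $\e^{i\sqrt E|x|}$ on each of the half-lines $\pm x>a$.

Now, the outgoing resolvent of $h$, compressed to $(-a,a)$, is meromorphic in $\sqrt E$. For
real $E$ its only poles are the $e_i$, because there is no resonance at zero. Its norm is
$\O(|E|^{-1/2})$ as $E\to\pm\infty$ (see \cite[Chap.~2]{DZ19} for these facts). It is
therefore uniformly bounded for the values of $E$ under consideration, and
$\|\psi_n\|_a\le Cn^{-1/2}\|\psi\|_a$. For $n$ large, we conclude that $\psi$ vanishes for
$|x|<a$, and hence everywhere.

The intervals $[n^2-n,n^2+n]$ cover $[0,\infty)$, and by Lemma \ref{LemAmp}(a) each $I_{ni}$
with $n$ large contains at most one eigenvalue, which is simple. This gives the bound on
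$N(\lambda)$. The last formula follows from Corollary \ref{CorLev}(c), since $\mm(n^2)=1$
and $\rr(n^2)=0$ for $n$ large.

(b) Choose $\mathcal S$ so that it contains exactly
$\lfloor\gamma n\rfloor-\lfloor\gamma(n-1)\rfloor\le p$ pairs $(n,i)$ for each $n$. The claim
then follows from Theorem \ref{ThmEmb} and from (a) applied to $V+Y$.
\end{proof}

\end{document}
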